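\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\tM}{\tilde M}
\newcommand{\dbar}{\bar\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Levi-flat hypersurfaces and positive currents\\[3mm]
in locally conformally K\"ahler manifolds}
\end{center}
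\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.78\linewidth}
{\bf Abstract}\\
Let $M$ be a compact, strictly locally conformally K\"ahler manifold, and
$\tM$ its minimal K\"ahler covering. A closed positive current with compact
support in $\tM$ is an obstruction to an automorphic potential. On Inoue
surfaces such currents are spread over Levi-flat hypersurfaces. We prove that
this does not happen in any higher dimension. If $\dim_\C M\geq 3$, then $\tM$
contains no compact Levi-flat hypersurface, and every closed positive
$(1,1)$-current with compact support in $\tM$ is a divisor. If the covering is
cyclic, its positive pluriharmonic functions are constant. The proof combines
leafwise Hodge theory with Galois conjugation of the K\"ahler class.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Locally conformally K\"ahler manifolds}

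All manifolds are connected unless stated otherwise, and
$d^c=i(\dbar-\partial)$.

\begin{definition}
A Hermitian manifold $(M,\omega_M)$ of complex dimension $n\geq2$ is
{\bf locally conformally K\"ahler} (LCK) if $d\omega_M=\theta\wedge\omega_M$
for a closed 1-form $\theta$, the {\bf Lee form}. It is {\bf strict} if
$\theta$ is not exact. The {\bf minimal K\"ahler covering} $\tM$ is the
smallest covering on which $\theta$ becomes exact.
\end{definition}

A conformal multiple of the lift of $\omega_M$ is a K\"ahler form on $\tM$,
which we denote by $\omega$. The deck group $\Gamma$ acts by
$\gamma^*\omega=\chi(\gamma)\omega$, and the character
$\chi:\Gamma\to\R^{>0}$ is injective. For compact $M$ we thus have
$\Gamma\cong\Z^r$, and $r$ is called the {\bf LCK rank}. A form $\beta$ on
$\tM$ has {\bf weight} $\lambda:\Gamma\to\C^*$ if
$\gamma^*\beta=\lambda(\gamma)\beta$ for all $\gamma$. Forms of weight $1$ are
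identified with forms on $M$. The general reference is \cite{OV3}.

\subsection{Automorphic potentials and positive currents}

\begin{definition}
An {\bf automorphic potential} is a function $\phi$ of weight $\chi$ on $\tM$
with $dd^c\phi=\omega$.
\end{definition}

Compact LCK manifolds with a potential are well understood: for $n\geq3$ they
embed in Hopf manifolds \cite{OV2}. Ornea and Verbitsky \cite{OV1} showed that
a holomorphic circle action whose orbits carry a non-zero Lee class yields a
metric with potential. Much less is known about the remaining LCK manifolds.
The recent general results include the pseudoeffectivity of $d^c\theta$
\cite{GO,PSY} and the $dd^c$-lemma for generic weights \cite{PS}.

By Stokes' formula, a potential cannot exist if $\tM$ carries a non-zero closed
positive current with compact support and positive dimension. The standard
examples without potential all carry such currents, which are of two kinds.
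On blow-ups and on Kato manifolds they come from compact subvarieties of $\tM$.
On Inoue surfaces \cite{In,Tr,Be} and on Oeljeklaus--Toma manifolds \cite{OT}
they are diffuse. For instance, the Inoue surface $S^0$ has
$\tM=(\mathbb H\times\C)/\Z^3$. The imaginary part $y$ of the first coordinate
is a positive pluriharmonic function on $\tM$. Its levels are compact Levi-flat
hypersurfaces, and the forms $f(y)\,dy\wedge d^cy$, with $f\geq0$ compactly
supported, are closed positive $(1,1)$-currents.

To classify the LCK manifolds without potential, one needs to know where
diffuse currents can occur. We answer this question in codimension one.

\subsection{Inoue surfaces and their higher-dimensional analogues}

Brunella \cite{Br} proved that a compact surface of algebraic dimension zero is
a modification of an Inoue surface if an infinite cyclic covering carries a
non-constant positive pluriharmonic function which the deck group multiplies by
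constants. See also \cite{CT}. Compact complex manifolds with such a function
exist in all dimensions \cite{OT,EP}. For the Oeljeklaus--Toma manifolds among
them, it was shown in \cite{OT}, by a Galois-theoretic argument, that there is
no LCK metric when $n\geq3$. That argument starts from the explicit
uniformization by $\mathbb H\times\C^{n-1}$. The following theorem assumes
nothing about the uniformization or the topology of $M$. By a Levi-flat
hypersurface we mean a smooth real hypersurface without boundary which is
foliated by complex hypersurfaces.

\begin{theorem}\label{main}
Let $M$ be a compact strict LCK manifold with $\dim_\C M\geq3$, and $\tM$ its
minimal K\"ahler covering.
\begin{enumerate}
\item[(i)] $\tM$ contains no compact Levi-flat hypersurface. Equivalently, the
Lee class restricts non-trivially to every compact Levi-flat hypersurface
of $M$.
\item[(ii)] Every closed positive $(1,1)$-current with compact support in $\tM$
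is a finite sum $\sum c_j[D_j]$, where $c_j>0$ and the $D_j$ are compact prime
divisors. There are only finitely many such divisors up to deck
transformations.
\item[(iii)] If the LCK rank is one, every positive pluriharmonic function on
$\tM$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses are needed. All three statements fail for the surface $S^0$.
Oeljeklaus--Toma threefolds covered by $\mathbb H^2\times\C$ are LCK of rank
two. Their K\"ahler coverings carry non-constant positive pluriharmonic
functions, and also diffuse closed positive $(2,2)$-currents with compact
support. Finally, a Vaisman elliptic bundle over a projective manifold fibred
over a curve contains Levi-flat hypersurfaces on which the Lee class is
non-zero, namely preimages of circles.
\end{remark}

\begin{remark}
Theorem \ref{main} is not a classification of the LCK manifolds without
potential. We prove nothing about diffuse currents of higher codimension.
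In particular, we do not decide whether every LCK threefold without curves is
an Oeljeklaus--Toma manifold.
\end{remark}

Part (i) is an LCK counterpart of the non-existence of Levi-flat hypersurfaces
in $\C P^n$, $n\geq3$ \cite{Si}. It gives an obstruction to LCK metrics which
can be read off from a single real hypersurface.

\begin{corollary}
Let $X$ be a compact complex manifold with $\dim_\C X\geq3$ and $b_1(X)=1$.
If $X$ contains a compact, connected, two-sided, non-separating Levi-flat
hypersurface, then $X$ has no LCK metric.
\end{corollary}

Indeed, $X$ is not K\"ahler, and $H^1(X,\R)$ is spanned by the class dual to
the hypersurface, which restricts trivially to it. The corollary applies to all
the generalized Inoue manifolds of \cite{EP} of dimension at least three.

We prove (iii) first. A positive pluriharmonic function gives a foliation with
K\"ahler leaves. We show that a class in $H^k(\tM,\C)$, $k=1,2$, whose weight
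is smaller than $\chi^{k/2}$ in absolute value, vanishes along the leaves. The
model for this is the behaviour of Hodge norms of flat sections \cite{Sc}. We
then apply this vanishing to Galois conjugates of $[\omega]$ and $[d^cy]$. They
replace the Galois conjugates of a unit used in \cite{OT}. Parts (ii) and (i)
follow from (iii) and a Hodge index inequality.

\section{The proof of the main theorem}

Throughout this section $M$ is a compact strict LCK manifold of dimension
$n\geq3$. We write $\Lambda$ for the adjoint of $\omega\wedge$, and
$\Delta v=\Lambda dd^cv$ for functions on $\tM$. Thus $\Delta v\geq0$ means
that $v$ is subharmonic.

\subsection{Compact divisors}

The volume argument in the next proof is the one behind the lemma on fibrations
of \cite{OPV}.

\begin{lemma}\label{divisors}
There are only finitely many $\Gamma$-orbits of compact prime divisors in
$\tM$. In particular, a compact set meets only finitely many such divisors.
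\end{lemma}

\begin{proof}
First, $M$ is not Moishezon. Otherwise the $dd^c$-lemma would give a positive
function $\varrho_0$ of weight $\chi$ with $u=\log\varrho_0$ pluriharmonic.
Then
\[
dd^c(\varrho_0^{1-n}\omega^{n-1})
=(n-1)^2\varrho_0^{1-n}\,du\wedge d^cu\wedge\omega^{n-1}
\]
would be a non-zero, non-negative exact form of top degree on $M$. This is
Vaisman's argument \cite{Va}.

Let $M'\to M$ be a modification on which the algebraic reduction $f:M'\to B$ is
holomorphic with connected fibres. Its general fibre has dimension $e\geq1$.
Let $B_0\subset B$ be a dense Zariski open set over which $f$ is a submersion
and no fibre lies in the exceptional set of $M'\to M$. By the theorem of
Fischer and Forster \cite{FF}, only finitely many prime divisors of $M'$ are
mapped onto $B$.

Suppose that there are infinitely many orbits. They project to infinitely many
prime divisors of $M$. The strict transform $D$ of one of these meets
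$f^{-1}(B_0)$ and satisfies $f(D)\neq B$. Counting dimensions, we see that $D$
contains a fibre over $B_0$. Let $\tM'\to M'$ be the induced $\Gamma$-covering.
Since $D$ is the image of a compact divisor of $\tM'$, the preimage of this
fibre has a compact component. As $\Gamma$ is torsion-free, the covering is
trivial over this fibre, hence over all fibres over $B_0$.

The lifts of these fibres form a smooth family. Its total space is the
complement of an analytic subset of $\tM'$, so it is connected. Therefore all
lifts have the same positive volume with respect to the pull-back of $\omega$.
But $\gamma\in\Gamma$ multiplies this volume by $\chi(\gamma)^e$, a
contradiction.
\end{proof}

\subsection{A Hodge index inequality}

Gauduchon's theorem \cite{Ga} gives a positive function $h$ of weight
$\chi^{1-n}$ with $dd^c(h\omega^{n-1})=0$, that is, $\Delta h=0$. Put
$\varrho=h^{-1/(n-1)}$. Then $g=\omega/\varrho$ is a $\Gamma$-invariant
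Hermitian metric, and it is complete. Choose a smooth map $\mathbf x:\tM\to\R^r$
equivariant under $\Gamma\cong\Z^r$, and put $\delta=(1+|\mathbf x|^2)^{1/2}$.
The function $\delta$ is proper and its derivatives are bounded with respect to
$g$. For each $\epsilon>0$ the function $e^{-\epsilon\delta}$ is
$g$-integrable.

\begin{lemma}\label{barrier}
There is a smooth function $f>0$ on $M$ such that
$\Phi_\epsilon=f\varrho^{1-n/2}e^{-\epsilon\delta}$ satisfies
$\Delta\Phi_\epsilon<0$ for all sufficiently small $\epsilon\geq0$.
\end{lemma}

\begin{proof}
We have $h_0:=\varrho^{1-n/2}=h^t$ with $t=\frac{n-2}{2n-2}\in(0,1)$. Hence
$\Delta h_0\leq0$, and $\Delta h_0\not\equiv0$ because $h$ is not constant. The
elliptic operator $Pf=\varrho h_0^{-1}\Delta(h_0f)$ descends to $M$, with
$P1\leq0$ and $P1\not\equiv0$. It has index zero and is injective by the
maximum principle. Let $Pf=-1$. At a non-positive minimum of $f$ we would have
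$Pf\geq0$, so $f>0$. Finally,
$\varrho h_0^{-1}e^{\epsilon\delta}\Delta\Phi_\epsilon=-1+O(\epsilon)$
uniformly on $\tM$.
\end{proof}

Call a function $v$ {\bf small} if $|v|\leq C\Phi_\epsilon$ outside a compact
set, for some $C$ and some $\epsilon>0$. Suppose that $v$ is small and harmonic
outside a compact set. By interior estimates in the metric $g$, its derivatives
satisfy the same bound. So $d^cv\wedge dd^cv\wedge\omega^{n-2}$ and its
differential have $g$-norm $O(e^{-2\epsilon\delta})$. Since $g$ is complete,
{\em Stokes' formula for this form has no contribution from infinity}.

We call a closed positive $(1,1)$-current {\bf diffuse} if its generic Lelong
number along every prime divisor is zero. Such a current has no mass on proper
analytic subsets.

\begin{proposition}\label{index}
Let $R\neq0$ be a diffuse closed positive $(1,1)$-current with compact support
in $\tM$. Then $R=dd^cv$ for a small plurisubharmonic function $v<0$.
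\end{proposition}

\begin{proof}
Glue local potentials of $R$ by a partition of unity, using the potential $0$
on $\tM\setminus\supp R$. This gives $R=\alpha+dd^c\psi$, where $\alpha$ is a
smooth closed form and both $\alpha$ and $\psi$ have compact support. Put
$q=\int\alpha^2\wedge\omega^{n-2}$.

We first show that $q\geq0$, as for modified nef classes in \cite{Bo}. A
neighbourhood of $\supp\alpha\cup\supp\psi$ embeds in a finite covering of $M$.
On this compact manifold, Demailly's regularization
\cite[Proposition 3.7]{D1} gives quasi-plurisubharmonic functions $\psi_j$ with
analytic singularities, whose Lelong numbers do not exceed those of $\psi$,
such that $\alpha+dd^c\psi_j+\epsilon_jg\geq0$ and $\epsilon_j\to0$. As $R$ is
diffuse, the poles of $\psi_j$ have codimension at least two. Hence $\psi_jR$
has finite mass and $R\wedge(\alpha+dd^c\psi_j+\epsilon_jg)$ is a positive
current \cite[III.4]{D2}. Since $R$ has compact support and $\omega$ is closed,
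\[
0\leq\int R\wedge(\alpha+dd^c\psi_j+\epsilon_jg)\wedge\omega^{n-2}
=q+\epsilon_j\int R\wedge g\wedge\omega^{n-2}.
\]
So $q\geq0$.

Next, solve $\Delta v_1=\Lambda\alpha$ with zero boundary values on an
exhaustion of $\tM$. By Lemma \ref{barrier} and the maximum principle, the
solutions are bounded in absolute value by a fixed multiple of $\Phi_\epsilon$.
A limit is a small solution $v_1$ on $\tM$. The form $\rho=\alpha-dd^cv_1$ is
primitive, so $\rho^2\wedge\omega^{n-2}$ is a negative multiple of
$|\rho|^2\omega^n$. By Stokes' formula its integral is $q\geq0$. Thus $\rho=0$,
and $R=dd^cv$ with $v=\psi+v_1$.

The quotient $v/\Phi_{\epsilon/2}$ tends to $0$ at infinity. If it had a
positive maximum $m$, the non-constant subharmonic function
$v-m\Phi_{\epsilon/2}$ would attain its maximum. So $v\leq0$, and $v<0$ because
$v\not\equiv0$.
\end{proof}

\subsection{The levels of a pluriharmonic function}\label{levels}

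From here to the end of Subsection \ref{galois} we assume that $r=1$ and that
$\tM$ carries a non-constant positive pluriharmonic function. We shall reach a
contradiction. Fix the generator $\gamma$ of $\Gamma$ with $\chi(\gamma)>1$.
We identify a weight with its value on $\gamma$, so that $\chi>1$ is now a
number.

The positive pluriharmonic functions equal to $1$ at a given point form a
compact convex set. By the Krein--Milman theorem it has a non-constant extreme
point $y$. Since $\gamma$ moves points by a bounded $g$-distance, Harnack's
inequality gives $\gamma^*y\leq Cy$. By extremality, $\gamma^*y=ay$ for some
$a>0$, and $a\neq1$ by the maximum principle. Hence $y:\tM\to\R^{>0}$ is proper
and surjective. It tends to $0$ at one end of $\tM$ and to $\infty$ at the
other. It is locally constant on the analytic set $\{\partial y=0\}$, so its
critical values are discrete.

Put $\xi=d^cy$, a closed 1-form of weight $a$. A regular level $L_s=\{y=s\}$ is
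a compact Levi-flat hypersurface, possibly disconnected a priori. Its Levi
foliation $\F$ is the kernel of $\xi$. We orient $L_s$ as the boundary of
$\{y<s\}$. Then $\xi\wedge\omega^{n-1}$ is a positive volume form on $L_s$.

All regular levels are homologous, and $\gamma L_s=L_{as}$. Therefore
\begin{equation}\label{flux}
\int_{L_s}\Theta=0\quad\text{for every closed $(2n-1)$-form $\Theta$ of weight
different from $1$.}
\end{equation}
Applying this to $\xi\wedge\omega^{n-1}$, we obtain
\begin{equation}\label{a}
a=\chi^{1-n}<1.
\end{equation}

\begin{lemma}\label{connected}
Every regular level $L_s$ is connected, and $\xi$ has two $\Q$-linearly
independent periods on it.
\end{lemma}

\begin{proof}
Let $L'$ be a component of $L_s$. If the periods of $\xi$ on $L'$ formed a
cyclic group, the leaves in $L'$ would be infinitely many compact divisors,
contrary to Lemma \ref{divisors}. So there are two independent periods, and all
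leaves in $L'$ are dense.

Suppose that $L'\neq L_s$. Choose a compact interval $I$ of regular values
around $s$, so that $y^{-1}(I)\cong L_s\times I$. Let $f\geq0$ be a non-zero
bump function whose support is an interval in the interior of $I$. Define
$R=f(y)\,dy\wedge\xi$ on $L'\times I$, and $R=0$ elsewhere. By Proposition
\ref{index}, $R=dd^cv$.

By the maximum principle, the sets $\{y<t\}$ and $\{y>t\}$ have no relatively
compact components. Each of them contains only one end of $\tM$, so each is
connected. Since $L_s$ has another component, $U=\tM\setminus\supp R$ is
connected too.

For $t\in I\setminus\supp f$, the function $v$ is pluriharmonic on the leaves
of $L'\times\{t\}$. It is constant on the leaf through a maximum point, and
this leaf is dense. So on a non-empty open subset of $U$ the pluriharmonic
function $v$ depends only on $y$, which forces $v=c_1y+c_2$ there. By
analyticity this holds on all of $U$. Hence
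\[
\int R\wedge\omega^{n-1}=c_1\int_{\partial(L'\times I)}\xi\wedge\omega^{n-1}=0,
\]
which is absurd.
\end{proof}

We write $\beta_\F$ for the restriction of a form $\beta$ to the leaves of
$L_s$. The $L^2$-norm of a leafwise form is defined by $\omega$ and the measure
$\xi\wedge\omega^{n-1}$.

\begin{remark}\label{ergodic}
An $L^2$-function on $L_s$ with zero leafwise differential is constant. Indeed,
on a covering where $\xi=dx$ it is a function of $x$, and it is invariant under
the dense group of periods.
\end{remark}

\subsection{The main estimate}

\begin{proposition}\label{estimate}
Let $k\in\{1,2\}$, and let $\eta$ be a $\dbar$-closed $(0,k)$-form on $\tM$ of
weight $\lambda$, with $|\lambda|^2<\chi^k$. Then, for almost every regular
value $s$, the form $\eta_\F$ on $L_s$ is an $L^2$-limit of smooth leafwise
$\dbar$-exact forms.
\end{proposition}

\begin{proof}
Put $p=1/(n-1)$ and $\tau=i\partial y\wedge\dbar y=\frac12dy\wedge\xi$. Define
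$\epsilon>0$ by $|\lambda|^2=\chi^ka^\epsilon$, and put $b=1+p-\epsilon$. By
\eqref{a}, for $N>0$ the form
\[
\omega_N=\omega+Ny^{-p-2}\tau
\]
is a K\"ahler form of weight $\chi$. Note that $\tau\wedge\tau=0$.

Let $c_k=(-i)^{k^2}$, so that $c_k\phi\wedge\bar\phi\geq0$ for $(0,k)$-forms
$\phi$. Let $\phi$ range over the forms $\eta+\dbar\psi$, where $\psi$ is a
$(0,k-1)$-form of weight $\lambda$. Put
\begin{align*}
E(\phi)&=\int_My^b\,c_k\,\phi\wedge\bar\phi\wedge\omega^{n-k},\\
B(\phi)&=\int_My^{-1-\epsilon}\,c_k\,\tau\wedge\phi\wedge\bar\phi
\wedge\omega^{n-k-1}.
\end{align*}
These integrands, and all those below, have weight $1$. Up to a positive
constant, $B(\phi)=\int_a^1s^{-1-\epsilon}\|\phi_\F\|^2_{L^2(L_s)}\,ds$. So it
is enough to show that $B_0:=\inf B(\phi)$ is zero. The proposition then
follows by passing to a subsequence of a minimizing sequence.

\smallskip
{\em Step 1: harmonic representatives.} We have
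\[
\int_My^b\,c_k\,\phi\wedge\bar\phi\wedge\omega_N^{n-k}
=E(\phi)+(n-k)N\,B(\phi).
\]
The left side is a squared $L^2$-norm on $(0,k)$-forms with values in a flat
line bundle on $M$. By Hodge theory it has a smooth minimizer $\phi_N$ in the
Dolbeault class of $\eta$. Dividing by $N$ and comparing with any fixed $\phi$,
we get
\begin{equation}\label{limit}
B(\phi_N)\to B_0,\qquad E(\phi_N)/N\to0\qquad\text{as }N\to\infty.
\end{equation}
The Euler--Lagrange equation is $\partial(y^b\phi_N)\wedge\omega_N^{n-k}=0$. It
says that the $(1,k)$-form $\partial(y^b\phi_N)$ is $\omega_N$-primitive.

\smallskip
{\em Step 2: an identity.} Write $\phi=\phi_N$ and $c'=(-1)^kic_k$, and define
\[
\zeta=\partial\phi-\epsilon y^{-1}\partial y\wedge\phi,\qquad
Q=\int_My^{1-\epsilon}\,c'\,\zeta\wedge\bar\zeta\wedge\omega_N^{n-k-1}.
\]
Let $S=c_k\phi\wedge\bar\phi\wedge\omega_N^{n-k-1}$. Then
$\int_My^{-1-\epsilon}\tau\wedge S=B(\phi)$. Since $\dbar\phi=0$ and
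$d\omega_N=0$,
\begin{align*}
c'\,\partial\phi\wedge\overline{\partial\phi}\wedge\omega_N^{n-k-1}
&=i\partial\dbar S,\\
c'\,\partial\phi\wedge\dbar y\wedge\bar\phi\wedge\omega_N^{n-k-1}
&=-i\,\dbar y\wedge\partial S,\\
c'\,\partial y\wedge\phi\wedge\dbar y\wedge\bar\phi\wedge\omega_N^{n-k-1}
&=\tau\wedge S.
\end{align*}
Using $\partial\dbar y=0$, Stokes' formula gives
\[
\int_My^{1-\epsilon}\,i\partial\dbar S=\epsilon(\epsilon-1)B(\phi),\qquad
-i\int_My^{-\epsilon}\,\dbar y\wedge\partial S=\epsilon B(\phi).
\]
Therefore
\begin{equation}\label{identity}
Q=\big(\epsilon(\epsilon-1)-2\epsilon^2+\epsilon^2\big)B(\phi)
=-\epsilon B(\phi).
\end{equation}

\smallskip
{\em Step 3: $\zeta$ is almost primitive.} By the pointwise Hodge--Riemann
relations, $c'\zeta\wedge\bar\zeta\wedge\omega_N^{n-k-1}$ is definite on
primitive $(1,k)$-forms. Evaluating it on
$dz_1\wedge d\bar z_2\wedge\dots\wedge d\bar z_{k+1}$ shows that the sign is
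positive. The Lefschetz decomposition then gives
\[
c'\,\zeta\wedge\bar\zeta\wedge\omega_N^{n-k-1}
\geq-C\,|\Lambda_N\zeta|_N^2\,\omega_N^n.
\]
Here the subscript $N$ refers to $\omega_N$, and $C$ denotes constants
independent of $N$. By Step 1,
$\Lambda_N\zeta=-(\epsilon+b)y^{-1}\Lambda_N(\partial y\wedge\phi)$.

At a given point, take an $\omega$-unitary coframe such that $\partial y$ is a
multiple of its first element. In this coframe $\omega_N$ is diagonal with
entries $(\kappa,1,\dots,1)$, where $\kappa=1+Ny^{-p-2}|\partial y|^2$. Hence
\[
|\Lambda_N(\partial y\wedge\phi)|_N^2\,\omega_N^n
\leq\kappa^{-1}|\partial y|^2|\phi|^2\omega^n
\leq N^{-1}y^{p+2}|\phi|^2\omega^n.
\]
Multiplying by $y^{-1-\epsilon}$ and integrating, we obtain
$Q\geq-CE(\phi)/N$. With \eqref{identity} this gives
$\epsilon B(\phi_N)\leq CE(\phi_N)/N$. By \eqref{limit}, $B_0=0$.
\end{proof}

\subsection{Leafwise Hodge theory}

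Fix a regular level $L=L_s$. Let $d_\F$ be the leafwise differential, regarded
as a closed operator on leafwise $L^2$-forms. Since $\xi$ is closed, its formal
adjoint is the leafwise adjoint $d_\F^*$. The operator $d_\F+d_\F^*$ is
symmetric and of first order on a closed manifold. So it and all its powers are
essentially self-adjoint on smooth forms \cite{Ch}.

Let $\Delta_\F$ be its square, and $\Pi$ the orthogonal projection onto
$\ker\Delta_\F$. If $d_\F\beta=0$, then $\beta-\Pi\beta$ is an $L^2$-limit of
smooth $d_\F$-exact forms. The leaves are K\"ahler. Hence $\Pi$ preserves
bidegree, commutes with the leafwise trace, and annihilates leafwise
$\dbar$-exact forms.

The image of $d_\F$ need not be closed. The next lemma shows that this does no
harm for forms which are closed on $L$. It is a special case of a known
property of Riemannian foliations (see \cite{Ma,ALK}), and we include a proof.

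\begin{lemma}\label{closure}
Let $\beta$ be a smooth closed form on $L$ with $\Pi\beta_\F=0$. Then
$\beta=\xi\wedge\beta_1+d\eta$, where $\beta_1$, $\eta$ and $d\eta$ are in
$L^2$.
\end{lemma}

\begin{proof}
Choose a vector field $Y$ on $L$ with $\xi(Y)=1$. Its flow $\psi_t$ preserves
$\xi$, so it maps leaves to leaves. Put $A=\int f(t)\psi_t^*\,dt$, where
$f\in C_c^\infty(\R)$ and $\int f=1$. The operator $A$ is bounded on $L^2$ and
commutes with $d$ and $d_\F$. The form $A\beta-\beta$ is the differential of a
smooth form.

Let $P_\epsilon$ be the spectral projection of $\Delta_\F$ for the interval
$(0,\epsilon]$. By the leafwise Weitzenb\"ock formula, $P_1$ maps $L^2$
continuously to the space of forms whose leafwise first derivatives are in
$L^2$. The adjoint $A^*$ is an average of the $\psi_{-t}^*$ composed with
smooth bundle endomorphisms. It preserves this space, and integration by parts
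in $t$ shows that it gains a derivative along $Y$. So $A^*P_1$ maps $L^2$ to
the Sobolev space $H^1(L)$. By Rellich's lemma $A^*P_1$ is compact, and so is
$P_1A$.

As $\epsilon\to0$, the projections $P_\epsilon=P_\epsilon P_1$ tend strongly to
zero. We can therefore fix $\epsilon$ such that $K=P_\epsilon A$ has norm at
most $1/2$ in all degrees. The operator $K$ commutes with $d_\F$.

The form $A\beta_\F$ is $d_\F$-closed, and $\Pi A\beta_\F=\Pi\beta_\F=0$. So
$A\beta_\F-K\beta_\F$ is closed and has spectrum in $[\epsilon,\infty)$, which
makes it $d_\F$-exact. It follows that $(1-K)\beta_\F=d_\F\eta_0$ with
$\eta_0\in L^2$. Then
\[
\beta_\F=d_\F\eta_1,\qquad\eta_1=\sum_{j\geq0}K^j\eta_0\in L^2.
\]
Extend $A\eta_1$ to a form on $L$ annihilated by contraction with $Y$. Its
derivative along $Y$ is in $L^2$, so $dA\eta_1\in L^2$. The form
$A\beta-dA\eta_1$ has zero leafwise part, and hence equals
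$\xi\wedge\beta_1$.
\end{proof}

\begin{proposition}\label{vanishing}
Let $\beta$ be a closed complex $k$-form on $\tM$ of weight $\lambda$, where
$k\in\{1,2\}$ and $|\lambda|^2<\chi^k$. Then the following holds for almost
every regular value $s$.
\begin{enumerate}
\item[(a)] If $k=1$, the class of $\beta$ in $H^1(L_s,\C)$ is a multiple of
$[\xi]$.
\item[(b)] If $k=2$, the class of $\beta\wedge\beta$ in $H^4(L_s,\C)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta_0=\Pi\beta_\F$. Apply Proposition \ref{estimate} to $\beta^{0,k}$
and to $\overline{\beta^{k,0}}$. For almost every $s$, it shows that the
components of $\beta_0$ of types $(0,k)$ and $(k,0)$ vanish. For $k=1$ this
means $\beta_0=0$.

For $k=2$, the form $\beta_0$ has type $(1,1)$. By \eqref{a}, the closed forms
\[
\xi\wedge\beta\wedge\omega^{n-2},\qquad
\xi\wedge\beta\wedge\bar\beta\wedge\omega^{n-3}
\]
have weights $\lambda/\chi$ and $|\lambda|^2/\chi^2$. By \eqref{flux}, their
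integrals over $L_s$ vanish. These integrals do not change if we replace
$\beta$ by $\beta_0$. The leafwise trace of $\beta_0$ lies in $\ker\Delta_\F$,
so it is constant by Remark \ref{ergodic}. The first integral shows that this
constant is zero. Thus $\beta_0$ is primitive along the leaves, and the second
integral is a negative multiple of $\|\beta_0\|^2$. Again $\beta_0=0$.

By Lemma \ref{closure}, $\beta|_{L_s}$ is cohomologous to a closed $L^2$-form
$\xi\wedge\beta_1$. If $k=1$, then $\beta_1$ is a function with
$d_\F\beta_1=0$, so it is constant. This proves (a). If $k=2$, let $\Theta$ be
a smooth closed form of degree $2n-5$ on $L_s$. Approximating the form $\eta$
of Lemma \ref{closure} by smooth forms in the graph norm of $d$, we get
\[
\int_{L_s}\beta\wedge\beta\wedge\Theta
=\int_{L_s}(\xi\wedge\beta_1)\wedge(\xi\wedge\beta_1)\wedge\Theta=0.
\]
Now (b) follows from Poincar\'e duality.
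\end{proof}

\subsection{Galois conjugation}\label{galois}

Fix an interval $I$ of regular values of $y$. The levels $L_s$, $s\in I$, are
isotopic. By Lemma \ref{connected}, $\xi$ has periods $p_1,p_2$ on them with
$p_1/p_2\notin\Q$. Choose a field automorphism $\sigma$ of $\C$ which moves
$p_1/p_2$, and put $\mu=\sigma(\chi)$.

Acting on the values of singular cochains, $\sigma$ defines a semilinear ring
automorphism of $H^*(\tM,\C)$ which commutes with $\gamma^*$. So
$\sigma[\omega]$ and $\sigma[\xi]$ are eigenvectors of $\gamma^*$. By
\eqref{a}, their eigenvalues are $\mu$ and $\mu^{1-n}$. By the Wang exact
sequence of the covering $\tM\to M$, a class with eigenvalue $\lambda$ is
represented by a closed form of weight $\lambda$. Let $\omega^\sigma$ and
$\xi^\sigma$ be such representatives. There are two cases.

Suppose that $|\mu|\geq1$. Then $|\mu^{1-n}|^2\leq1<\chi$. By Proposition
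\ref{vanishing}(a), $[\xi^\sigma]$ is a multiple of $[\xi]$ on $L_s$ for some
$s\in I$. Comparing periods gives $\sigma(p_1)/\sigma(p_2)=p_1/p_2$, contrary
to the choice of $\sigma$.

Suppose that $|\mu|<1$. Then $|\mu|^2<\chi^2$. By Proposition
\ref{vanishing}(b), $(\omega^\sigma)^2$ is exact on some $L_s$. Since
$n-1\geq2$, this contradicts
\[
\int_{L_s}\xi^\sigma\wedge(\omega^\sigma)^{n-1}
=\sigma\Big(\int_{L_s}\xi\wedge\omega^{n-1}\Big)\neq0.
\]

This proves Theorem \ref{main}(iii).

\begin{remark}
The Inoue surface $S^0$ falls under the second case. There $\chi$ is a cubic
unit whose other conjugates have absolute value $\chi^{-1/2}$. The last
integral involves only the first power of $\omega^\sigma$, and no contradiction
arises.
\end{remark}

\subsection{Currents and Levi-flat hypersurfaces}

The rank $r$ is again arbitrary. Fix $x_0\in\tM$ and $\gamma\in\Gamma$ with
$\chi(\gamma)>1$. Since $n\geq3$, a small function tends to zero exponentially
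along the sequence $\gamma^jx_0$, $j\to+\infty$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Siu's decomposition \cite[III.8]{D2}, the given current equals
$\sum c_j[D_j]+R$ with $R$ diffuse. The $D_j$ lie in its support, so they are
compact, and Lemma \ref{divisors} gives both finiteness statements. Suppose
that $R\neq0$. Proposition \ref{index} gives $R=dd^cv$, where $v<0$ is small
and pluriharmonic outside $K=\supp R$.

Because of the exponential decay, there is $c<1$ such that
$v(\gamma^{j+1}x_0)/v(\gamma^jx_0)\leq c$ for infinitely many $j>0$. The
functions $v\circ\gamma^j/v(\gamma^jx_0)$ are positive and pluriharmonic on
sets exhausting $\tM$. By Harnack's inequality, along a subsequence of these
$j$ they converge to a positive pluriharmonic function $y$ on $\tM$. It is
non-constant, since $y(x_0)=1$ and $y(\gamma x_0)\leq c$. If $r=1$, this
contradicts part (iii).

Let $r\geq2$. Then $\tM$ has one end, so there is a connected open set
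$U\subset\tM\setminus K$ with compact complement. Choose a translate $R'$ of
$R$ by a deck transformation such that $\supp R'\subset U$. If $w$ is a real
pluriharmonic function on $U$, Stokes' formula gives
\[
\int R'\wedge dw\wedge d^cw\wedge\omega^{n-2}=0,
\]
and hence $R'\wedge\partial w=0$. Taking $w=v$ and $w=y$, we find that the
holomorphic form $\partial v\wedge\partial y$ vanishes almost everywhere with
respect to the trace measure of $R'$. Since $R'$ has no mass on proper analytic
subsets, this form vanishes on $U$. So $\partial v=F\,\partial y$, where $F$ is
meromorphic on $U$ and $dF\wedge\partial y=0$.

Suppose that $F$ is constant. Then $d^cv|_U$ is the restriction of a closed
form on $\tM$. Take a compact domain $W$ with smooth boundary whose interior
contains $\tM\setminus U$. We get
\[
\int R\wedge\omega^{n-1}=\int_{\partial W}d^cv\wedge\omega^{n-1}=0,
\]
which is absurd.

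Suppose that $F$ is not constant, and let $Z=\{\partial y=0\}$. On
$U\setminus Z$ the form $\partial y$ defines a regular holomorphic foliation.
The current $R'$ is closed and satisfies $R'\wedge\partial y=0$. So it is
locally the pull-back of a measure on the space of leaves, and
$\supp R'\setminus Z$ is a union of leaves. Each of these leaves lies in a
level set of $F$. It is therefore of the form $D\setminus Z$, where $D$ is an
irreducible hypersurface of $U$. As $D\subset\supp R'$, the hypersurface $D$ is
compact. By Lemma \ref{divisors} there are only finitely many such $D$. Thus
$R'$ is supported on a proper analytic subset, which is impossible for a
non-zero diffuse current.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The first step is the argument of Grauert and Riemenschneider \cite{GR}, in the
form used by Napier and Ramachandran \cite{NR}. Let $L\subset\tM$ be a compact
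Levi-flat hypersurface. One component $U$ of $\tM\setminus L$ contains
$\gamma^jx_0$ for all large $j$. Cutting along $L$, we regard $U$ as the
interior of a manifold with compact, non-empty, Levi-flat boundary
$\partial U$.

Solve the Dirichlet problem on an exhaustion of $U$, with value $1$ on
$\partial U$ and $0$ on the rest of the boundary. By Lemma \ref{barrier}, the
solutions converge to a harmonic function $\phi$ with
$0\leq\phi\leq\min(1,C\Phi_\epsilon)$. It is smooth up to $\partial U$ and
equals $1$ there. It is small, so it is not constant.

Since $\phi$ is constant on the complex leaves of $\partial U$, both $d^c\phi$
and $dd^c\phi$ vanish on them. Hence
\[
\int_U(dd^c\phi)^2\wedge\omega^{n-2}
=\int_{\partial U}d^c\phi\wedge dd^c\phi\wedge\omega^{n-2}=0.
\]
The form $dd^c\phi$ is primitive, so it vanishes on $U$.

Extend $\phi$ by $1$ to $\tM\setminus U$. The function $-\phi$ is continuous,
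pluriharmonic away from $L$, and attains its minimum at every point of $L$. So
it is plurisubharmonic. It is not pluriharmonic, being non-constant with an
interior minimum. Thus $-dd^c\phi$ is a non-zero closed positive current
supported on $L$. It has a continuous potential, so it is not a divisor. This
contradicts part (ii).
\end{proof}

\begin{remark}
If $\partial U$ is only weakly pseudoconvex, the boundary integral above is
non-negative, while the integral over $U$ is non-positive. So both vanish, and
the rest of the proof is unchanged. Hence $\tM$ has no domain with compact,
non-empty, smooth, weakly pseudoconvex boundary on which $\varrho$ is unbounded
above.
\end{remark}

\end{document}
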